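\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of cohomological uniqueness]{A short proof of cohomological uniqueness for $2$-groups of maximal nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{Key words:} classifying space, Massey product. Mathematics subject classification 55R35, 55S30, 20D15.}

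\begin{document}

\begin{abstract}
Ruiz and Viruel showed that the mod $2$ cohomology algebra, together with its iterated Massey products, recognizes the classifying space of a dihedral, quaternion or semidihedral $2$-group among $2$-complete spaces. We give a short proof, which treats the three families with a single lifting argument and needs neither explicit projective resolutions nor Steenrod operations. The main step is to restrict a fourfold Massey product to a cyclic subgroup of order four, where it becomes a non-zero square.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group. How much structure on $H^*(BG;\F_p)$ is needed to tell $BG$ apart from all other $p$-complete spaces? C.~Broto and R.~Levi showed that Steenrod operations and the Bockstein spectral sequence are enough for dihedral and quaternion $2$-groups \cite{BL,BL2}. A.~Ruiz and A.~Viruel used iterated Massey products instead, and reached the semidihedral groups as well. The aim of this note is to give a simpler proof of their result:

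\begin{theorem}[{\cite[Theorem 1.1]{RV}}]\label{main}
Let $\X$ be a $2$-complete space of the homotopy type of a $CW$-complex, and $G$ a finite $2$-group of maximal nilpotency class. If $H^*(\X;\F_2)$ and $H^*(BG;\F_2)$ are isomorphic as algebras with iterated Massey products, then $\X$ is homotopy equivalent to $BG$.
\end{theorem}
\begin{proof}
The groups $D_4$ and $Q_8$ are treated in Proposition \ref{small}, and all the others in Theorem \ref{general}.
\end{proof}

As observed in \cite[Corollary 1.2]{RV}, this recovers the solution of the modular isomorphism problem for these groups \cite{Carlson,Baginski}: an isomorphism $\F_2[G]\cong\F_2[H]$, with $H$ a finite $2$-group, preserves cohomology with its Massey products, so $BG\simeq BH$ and $G\cong H$.

The proof in \cite{RV} evaluates three Massey products of higher degree, with their indeterminacy, by lifting chain maps along explicit resolutions for the quaternion and semidihedral groups. It also builds unipotent representations recursively, and runs a separate induction with Steenrod operations for each family. We make the following changes.
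\begin{enumerate}[(i)]
\item The product $\langle Y,Y^2,Y,Y^2\rangle$ is never evaluated. We only need its values to be indecomposable, and we see this by restriction to $\Z/4$, for quaternion and semidihedral groups at once.
\item The semidihedral generator of degree three needs no Massey product. A relation in the algebra ties it to the generator of degree four.
\item One pair of matrices, given in closed form, represents all three families.
\item The three inductions are replaced by the choice of a largest group $P$ admitting a suitable map $\X\to BP$. We prove that this map is an equivalence, and only afterwards that $P=G$.
\end{enumerate}

Several ideas are borrowed. Lifting along the tower of dihedral groups comes from \cite{BL} and \cite{RV}. The choice of Massey products is that of \cite{RV}, and so is the non-vanishing argument in Theorem \ref{products}(a). In the dihedral case our matrices are string modules as in \cite{Ringel}. The cochain $\beta$ of Section \ref{sec:higher} comes from Steenrod's cup-one product. Shapiro's lemma was used by Guillot, Min\'a\v{c} and Topaz \cite{GMT} to turn fourfold products of degree one classes into cup products on a subgroup, and our use of it is in the same spirit. Finer information on the $A_\infty$-structures for these groups, which we do not need, can be found in \cite{Benson}.

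\noindent\emph{Organization of the paper:} Sections 2 and 3 collect standard facts on Massey products and on the groups. Section 4 establishes the two properties of Massey products that we need, and Section 5 deduces Theorem \ref{main}. Appendix A, which is not used elsewhere, shows that the hypothesis on Massey products can be weakened.

\noindent\emph{Notation:} Coefficients are in $\F_2$ unless indicated, and completion is that of Bousfield and Kan \cite{BK}. We write $D_k$, $Q_k$ and $SD_k$ for the dihedral, quaternion and semidihedral groups of order $k$. Cohomology classes are written in capitals, and cup products by juxtaposition. The matrix units are $E_{i,j}$.

\section{Background on iterated Massey products}

Let $X_1,\dots,X_r$ be homogeneous classes in $H^*(\X)$. A \emph{defining system} for them is a family of cochains $c_{i,j}$, with $1\leq i<j\leq r+1$ and $(i,j)\neq(1,r+1)$, such that $c_{i,i+1}$ represents $X_i$ and
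$$dc_{i,j}=\sum_{i<k<j}c_{i,k}c_{k,j}.$$
Its \emph{value} is the class of $\sum_{k=2}^r c_{1,k}c_{k,r+1}$. The \emph{iterated Massey product} $\langle X_1,\dots,X_r\rangle$ is the set of all values, and it is \emph{defined} when this set is not empty.

\begin{definition}\label{def:M}
A homomorphism of graded algebras $\psi\colon H^*(\Y)\to H^*(\X)$ is an \emph{$\M$-morphism} if
$$\psi\langle X_1,\dots,X_r\rangle\subset\langle\psi X_1,\dots,\psi X_r\rangle$$
for all homogeneous $X_1,\dots,X_r$. It is an \emph{isomorphism of algebras with iterated Massey products} if it has an inverse which is also an $\M$-morphism.
\end{definition}

Continuous maps induce $\M$-morphisms, and quasi-isomorphisms of differential graded algebras preserve Massey products \cite[Theorem 1.5]{May}. So for $BG$ we may work with inhomogeneous cochains, that is, functions $G^k\to\F_2$. There a class in $H^1(BG)=\Hom(G,\F_2)$ has exactly one representative.

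Let $\UU_{k}$ be the group of upper unitriangular $k\times k$ matrices over $\F_2$, and $\overline{\UU}_{k}$ its quotient by the central subgroup $\{1,1+E_{1,k}\}$. The \emph{near diagonal} of a matrix is the sequence of its $(i,i+1)$ entries.

\begin{theorem}[{\cite[Theorem 2.4]{Dwyer}}]\label{dwyer}
Let $X_1,\dots,X_r\in H^1(BG)$. Then $\langle X_1,\dots,X_r\rangle$ contains zero (respectively, is defined) if and only if there is a homomorphism from $G$ to $\UU_{r+1}$ (respectively, to $\overline{\UU}_{r+1}$) with near diagonal $(X_1,\dots,X_r)$.
\end{theorem}

\section{The groups and their cohomology}

For $m\geq2$ a power of $2$ and $\varepsilon,\delta\in\{0,1\}$, set
$$G_m(\varepsilon,\delta)=\langle s,t,z\mid z\text{ central},\ z^2=1,\ s^2=z^\varepsilon,\ t^2=z^\delta,\ (st)^m=z\rangle .$$
These are the usual groups of order $4m$:
$$G_m(0,0)=D_{4m},\qquad G_m(1,1)=Q_{4m},\qquad G_m(1,0)=SD_{4m}\ \ (m\geq4).$$
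The element $x=st$ has order $2m$, and $sxs^{-1}=z^{\varepsilon+\delta}x^{-1}$. The group $G_m(0,1)$ is $G_m(1,0)$ with $s$ and $t$ exchanged.

Let $\Ff$ consist of $G_2(0,0)=D_8$ and all the $G_m(\varepsilon,\delta)$ with $m\geq4$. We call $(\varepsilon,\delta)$ the \emph{type}. The $2$-groups of maximal nilpotency class are those in $\Ff$, together with $Q_8$ and $D_4=\Z/2\times\Z/2$. We regard $D_4$ as generated by the images of $s$ and $t$.

In each group, let $A,B$ be the basis of $H^1$ dual to $s,t$. The cohomology algebras are classical (see \cite{AM,EP}, or the list in \cite[Section 1.2]{Benson}):
\begin{equation}\label{rings}
\begin{array}{ll}
H^*(BD_4)=\F_2[A,B],\\
H^*(BQ_8)=\F_2[A,B,V]/(A^2+AB+B^2,\,A^2B+AB^2),\\
H^*(BD_{4m})=\F_2[A,B,W]/(AB)&(m\geq2),\\
H^*(BQ_{4m})=\F_2[A,B,V]/(AB,\,A^3+B^3)&(m\geq4),\\
H^*(BSD_{4m})=\F_2[A,B,U,V]/(AB,\,A^3,\,AU,\,U^2+B^2V)&(m\geq4),
\end{array}
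\end{equation}
where $W$, $U$ and $V$ have degrees $2$, $3$ and $4$.

The central extensions $D_8\to D_4$ and $Q_8\to D_4$ are classified by $AB$ and $A^2+AB+B^2$. This confirms that the generators in \eqref{rings} are our $A$ and $B$. Indeed, every group in $\Ff$ maps onto $D_8$, so $AB=0$; each of the last three algebras has only one pair of non-zero degree one classes with zero product; and for $SD_{4m}$ the class $B$ is not nilpotent, being non-zero on the involution $t$.

For $G=G_m(\varepsilon,\delta)$ in $\Ff$, we read off two facts from \eqref{rings}.
\begin{enumerate}[(F1)]
\item $A^2$ and $B^2$ are linearly independent. The dimension of $H^2(BG)$ is $3$ if $G$ is dihedral, and $2$ otherwise.
\item The degree one classes with cube zero are exactly $0$ and $\varepsilon A+\delta B$.
\end{enumerate}

\begin{lemma}\label{extensions}
For $m\geq2$, every class in $H^2(BD_{4m})$ outside the span of $A^2$ and $B^2$ classifies one of the central extensions
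$$G_{2m}(\varepsilon,\delta)\longrightarrow G_{2m}(\varepsilon,\delta)/\langle z\rangle=D_{4m}.$$
\end{lemma}
\begin{proof}
This extension splits over $\langle s\rangle$ exactly when $\varepsilon=0$, and over $\langle t\rangle$ exactly when $\delta=0$. So the four extensions give four different classes. None splits over $\langle x\rangle$, a cyclic group of order at least $4$ on which $A^2$ and $B^2$ vanish. Hence the four classes lie outside the span, and by (F1) there are no others.
\end{proof}

\section{Two iterated Massey products}

Write $\mu_r$ for the alternating product $\langle A,B,A,B,\dots\rangle$ with $r$ entries. Everything we need about Massey products is contained in the next statement, whose two parts are proved in the two subsections below.

\begin{theorem}\label{products}
Let $G=G_m(\varepsilon,\delta)$.
\begin{enumerate}[\rm (a)]
\item If $G\in\Ff$, then $0\in\mu_m$, and $0\notin\mu_r$ for $r\geq2m$.
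\item Suppose that $G\in\Ff$ and $\varepsilon=1$, or that $G=Q_8$. Put $Y=A+\delta B$. Then $\langle Y,Y^2,Y,Y^2\rangle$ is defined, and none of its elements lies in the ideal $(A,B)$.
\end{enumerate}
\end{theorem}

\subsection{Degree one: the order of the group}

\begin{proof}[Proof of Theorem \ref{products}(a)]
In $\UU_{m+1}$ consider
\begin{align*}
S&=1+E_{1,2}+E_{3,4}+\dots+E_{m-1,m}+\varepsilon E_{2,m+1},\\
T&=1+E_{2,3}+E_{4,5}+\dots+E_{m,m+1}+\delta E_{1,m},
\end{align*}
and the central involution $Z=1+E_{1,m+1}$. Then $S^2=Z^\varepsilon$ and $T^2=Z^\delta$. The terms in $\varepsilon$ and $\delta$ occur only when $m\geq4$, so they are off the near diagonal. Hence $ST=1+N$, where $N$ is strictly upper triangular with near diagonal $(1,\dots,1)$, and $(ST)^m=1+N^m=Z$. So $s\mapsto S$, $t\mapsto T$ defines a homomorphism with near diagonal $(A,B,\dots,A,B)$, and $0\in\mu_m$ by Theorem \ref{dwyer}.

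If $0\in\mu_r$, there is a homomorphism $G\to\UU_{r+1}$ sending $x$ to $1+N$, where again $N$ has near diagonal $(1,\dots,1)$. Then $N^r\neq0$, whereas $x^{2m}=1$ gives $N^{2m}=0$. Thus $r<2m$.
\end{proof}

Call a homomorphism between two of the algebras above \emph{adapted} if it sends $A$ to $A$ and $B$ to $B$.

\begin{corollary}\label{order}
Let $P,G\in\Ff$. If there is an adapted $\M$-morphism $H^*(BP)\to H^*(BG)$, then $|P|\leq|G|$.
\end{corollary}
\begin{proof}
Let $|P|=4k$ and $|G|=4m$. The product $\mu_k$ contains zero for $P$, hence for $G$. So $k<2m$, and both numbers are powers of $2$.
\end{proof}

\subsection{Higher degrees: the remaining generators}\label{sec:higher}

We start with a form of Shapiro's lemma.

\begin{lemma}\label{shapiro}
Let $Y\colon Q\to\F_2$ be a non-zero group homomorphism with kernel $C$. Let $c$ be a cocycle on $Q$ with non-zero class, and $\gamma$ a cochain with $d\gamma=Yc$. Then $\gamma|_C$ is a cocycle with non-zero class.
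\end{lemma}
\begin{proof}
Let $M$ be the $Q$-module of functions $Q/C\to\F_2$. It has the basis $e_0=1$, $e_1=Y$, with $ge_0=e_0$ and $ge_1=e_1+Y(g)e_0$. The $M$-valued cochain $\theta=\gamma e_0+ce_1$ satisfies
$$d\theta=(d\gamma+Yc)e_0+(dc)e_1=0.$$
Its class is non-zero, because $M\to M/\F_2e_0$ takes it to the class of $c$. By Shapiro's lemma \cite[III.6]{Brown}, restriction to $C$ followed by evaluation at the trivial coset is an isomorphism $H^*(Q;M)\to H^*(C;\F_2)$. This map takes $\theta$ to $\gamma|_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}(b)]
By \eqref{rings} there is a $2$-cochain $\alpha$ with $d\alpha=Y^3$. Put $\beta(g,h)=(1+Y(gh))\,\alpha(g,h)$. Then
$$d\beta(g,h,k)=(1+Y(ghk))\,d\alpha(g,h,k)+Y(g)\alpha(h,k)+\alpha(g,h)Y(k).$$
The first summand is zero, since $Y(g)=Y(h)=Y(k)=1$ forces $Y(ghk)=1$. So $d\beta=Y\alpha+\alpha Y$, and therefore $d(Y\beta+\beta Y)=Y^2\alpha+\alpha Y^2$. This gives a defining system
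$$
\begin{pmatrix}
1&Y&\alpha&\beta&\\
0&1&Y^2&\alpha&Y\beta+\beta Y\\
0&0&1&Y&\alpha\\
0&0&0&1&Y^2\\
0&0&0&0&1
\end{pmatrix}.
$$

Now let $(c_{i,j})$ be any defining system, so that $c_{1,2}=c_{3,4}=Y$, and $c_{2,3}$ and $c_{4,5}$ represent $Y^2$. The subgroup $Q=\langle s,x^{m/2}\rangle$ is a copy of $Q_8$, because both generators have square $z$ and the first inverts the second. As $Y(s)=1$, the subgroup $C=Q\cap\ker Y$ is cyclic of order $4$, and $Y^2$ is non-zero in $H^2(BQ)$ by \eqref{rings}. Recall that $H^*(BC)=\Lambda(X)\otimes\F_2[W]$, with $X$ of degree $1$ and $W$ of degree $2$.

Since $dc_{1,3}=Yc_{2,3}$ and $dc_{3,5}=Yc_{4,5}$, Lemma \ref{shapiro} shows that both $c_{1,3}|_C$ and $c_{3,5}|_C$ represent $W$. The cochain $Y$ is identically zero on $C$. Hence $c_{4,5}|_C$ is a coboundary, and $c_{1,4}|_C$ is a cocycle, because $dc_{1,4}=Yc_{2,4}+c_{1,3}Y$. So the value
$$[\,Yc_{2,5}+c_{1,3}c_{3,5}+c_{1,4}c_{4,5}\,]$$
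restricts to $W^2$ on $C$. The ideal $(A,B)$ restricts into $(X)$, which does not contain $W^2$.
\end{proof}

\begin{corollary}\label{rigid}
Let $P$ and $G$ be both $Q_8$, or both in $\Ff$ and of the same type $(1,\delta)$. Then every adapted $\M$-morphism $\psi\colon H^*(BP)\to H^*(BG)$ is bijective.
\end{corollary}
\begin{proof}
The two algebras have the same presentation and are finite dimensional in each degree, so it is enough to prove that $\psi$ is onto. In both of them, every element of $\langle Y,Y^2,Y,Y^2\rangle$ is congruent to $V$ modulo $(A,B)$, by Theorem \ref{products}(b). Applying $\psi$ to one such element gives
\begin{equation}\label{psiV}
\psi(V)\equiv V \pmod{(A,B)}.
\end{equation}
For quaternion groups $(A,B)$ is zero in degree $4$, so $\psi(V)=V$ and we are done.

For semidihedral groups, $H^3$ has basis $\{B^3,U\}$ and $H^4$ has basis $\{B^4,BU,V\}$, and multiplication by $B^2$ is injective on $H^4$. We have $\psi(U)^2=B^2\psi(V)$. If $\psi(U)$ were $0$ or $B^3$, then $\psi(V)$ would be $0$ or $B^4$, contradicting \eqref{psiV}. Hence $U$ is in the image of $\psi$, and then so is $V$ by \eqref{psiV}.
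\end{proof}

\section{Cohomological uniqueness}

Let $\X$ and $G$ be as in Theorem \ref{main}, and fix an isomorphism $\varphi\colon H^*(\X)\to H^*(BG)$ of algebras with iterated Massey products. If $P$ is one of the groups of Section 3, a map $f\colon\X\to BP$ gives an $\M$-morphism
$$\psi_f=\varphi f^*\colon H^*(BP)\longrightarrow H^*(BG),$$
and we call $f$ \emph{adapted} if $\psi_f$ is adapted. The classes $\varphi^{-1}(A)$ and $\varphi^{-1}(B)$ define an adapted map $f_0\colon\X\to BD_4$.

We use two standard facts. First, a central extension $\widetilde P\to P$ with kernel $\Z/2$ gives a principal fibration $B\widetilde P\to BP$, so $f$ lifts to $B\widetilde P$ exactly when $\psi_f$ kills the extension class. For the extensions of Section 3, lifts of adapted maps are adapted. Second, if $\psi_f$ is bijective then $f$ is a homotopy equivalence, because $\X$ and $BP$ are $2$-complete and of $CW$ type \cite[I.5.5]{BK}.

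\subsection{The two small groups}

\begin{proposition}\label{small}
If $G=D_4$ or $G=Q_8$, then $\X\simeq BG$.
\end{proposition}
\begin{proof}
If $G=D_4$, then $\psi_{f_0}$ is the identity. If $G=Q_8$, then $\psi_{f_0}$ kills $A^2+AB+B^2$. So $f_0$ lifts to an adapted map $f\colon\X\to BQ_8$, and $\psi_f$ is bijective by Corollary \ref{rigid}.
\end{proof}

\subsection{The three families}

\begin{theorem}\label{general}
If $G\in\Ff$, then $\X\simeq BG$.
\end{theorem}
\begin{proof}
Exchanging $s$ and $t$ if necessary, we may assume that $G$ is not of type $(0,1)$. Since $AB=0$ in $H^*(BG)$, the map $f_0$ lifts to an adapted map $\X\to BD_8$. By Corollary \ref{order}, every adapted map $f\colon\X\to BP$ with $P\in\Ff$ satisfies $|P|\leq|G|$. Choose one with $|P|$ as large as possible. We claim that $P$ and $G$ have the same type and that $\psi_f$ is bijective.

Suppose that $P$ is dihedral. By (F1), $\psi_f$ is injective on the span of $A^2$ and $B^2$. It kills no class of $H^2(BP)$ outside this span, since by Lemma \ref{extensions} we could then lift $f$ to a larger group in $\Ff$. So $\psi_f$ is injective on $H^2(BP)$. By (F1), $G$ is dihedral and $\psi_f$ is onto in degree $2$. The two algebras are generated in degrees $1$ and $2$ and have the same presentation, so $\psi_f$ is bijective.

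Suppose that $P$ has type $(\varepsilon,\delta)\neq(0,0)$. Then $\varepsilon A+\delta B$ has cube zero in $H^*(BP)$, hence in $H^*(BG)$. By (F2), $G$ has type $(\varepsilon,\delta)$ too, and $\psi_f$ is bijective by Corollary \ref{rigid}. This proves the claim.

It follows that $f$ is a homotopy equivalence, so $\psi_f^{-1}=(f^*)^{-1}\varphi^{-1}$ is also an adapted $\M$-morphism. Corollary \ref{order} now gives $|G|\leq|P|$. Thus $P$ and $G$ have the same type and the same order, and $\X\simeq BP=BG$.
\end{proof}

\begin{remark}
As in \cite{RV}, we have not counted $\Z/4$ among the groups of maximal class, but the theorem holds for it too. The relation $X^2=0$ provides a map $f\colon\X\to B\Z/4$ with $\psi_f(X)=X$. A unipotent Jordan block of size $5$ has order $8$ and central fourth power, and the same is true of every element of $\UU_5$ with near diagonal $(1,1,1,1)$. So $\langle X,X,X,X\rangle=\{W\}$ by Theorem \ref{dwyer}, and $\psi_f(W)=W$.
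\end{remark}

\appendix
\section{A weaker hypothesis}

An isomorphism in the sense of Definition \ref{def:M} matches defined products with defined products in both directions. The proofs in \cite[Section 5]{RV} use both directions, although the definition given there spells out only one. We show that neither is necessary, so that Theorem \ref{main} holds under either reading.

\begin{lemma}\label{sharp}
Let $G=G_m(\varepsilon,\delta)\in\Ff$. If $G$ is dihedral, let $\nu_G=\mu_{2m}$. If $\varepsilon=1$, let $\nu_G=\langle B,A,\dots,A,B\rangle$, with $2m-1$ entries. Then $\nu_G$ is defined and does not contain zero in $H^*(BG)$, but the same product contains zero for every larger group in $\Ff$.
\end{lemma}
\begin{proof}
For the last assertion, take a diagonal block of the representation of the larger group given in the proof of Theorem \ref{products}(a). If $G$ is dihedral, that representation of $D_{8m}$ induces $G\to\overline{\UU}_{2m+1}$, so $\mu_{2m}$ is defined. It does not contain zero by Theorem \ref{products}(a).

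Let $\varepsilon=1$, so that $m\geq4$. Suppose that $\rho\colon G\to\UU_{2m}$ has near diagonal $(B,A,\dots,B)$. Then $\rho(z)-1=(\rho(x)-1)^m$ has rank $m$, so $\F_2^{2m}$ is free over $\langle z\rangle$. A module is projective if it is projective over every elementary abelian subgroup \cite{Chouinard}. Hence $\F_2^{2m}$ is free of rank one over the quaternion group $\ker B=\langle s,x^2\rangle$ of order $2m$. But $\ker B$ fixes the first two basis vectors, a contradiction. So $0\notin\nu_G$.

To see that $\nu_G$ is defined, take the $2m\times2m$ matrices
$$K=\sum_{i\text{ even}}E_{i,i+1},\qquad L=\sum_{i\text{ odd}}E_{i,i+1},\qquad \zeta=KL+LK.$$
Then $K^2=L^2=\zeta^m=0$, and $R=\F_2[\zeta]$ commutes with $K$ and $L$. For $\lambda\in R$, put
$$S=1+K+\lambda L,\qquad T=1+L+\delta\lambda K,\qquad Z=1+\lambda\zeta,\qquad N=ST+1.$$
Then $S^2=Z$, $T^2=Z^\delta$ and $N^2=\tau N+\sigma$, where
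$$\tau=ST+TS=(1+\delta\lambda^2)\zeta,\qquad \sigma=\tau+Z^{1+\delta}+1$$
are polynomials in $\lambda$ with coefficients in $\zeta R$. Repeated squaring gives $N^m=\tau^{m-1}N+\zeta^{m/2}h(\lambda)$ for a polynomial $h$ over $R$. As $m\geq4$ and $\zeta$ is nilpotent, iterating $\lambda\mapsto\zeta^{m/2-1}h(\lambda)$ leads to a fixed point $\lambda\in\zeta R$. For this $\lambda$ we have $Z^2=1$ and $(ST)^m=Z+\tau^{m-1}N$, and the last term is a multiple of $E_{1,2m}$. So $S$ and $T$ define a homomorphism $G\to\overline{\UU}_{2m}$ with near diagonal $(B,A,\dots,B)$.
\end{proof}

\begin{proposition}
Theorem \ref{main} remains true if $\varphi$ is only assumed to be an isomorphism of graded algebras which identifies corresponding Massey products whenever both are defined.
\end{proposition}
\begin{proof}
Massey products enter Section 5 in three places. Corollary \ref{rigid} uses only $\langle Y,Y^2,Y,Y^2\rangle$, which is defined for $BP$, hence for $\X$, and also for $BG$; so it still applies to $\psi_f$. If an adapted map $\X\to BP$ had $|P|>|G|$, then $\nu_G$ would contain zero for $\X$, hence for $BG$. If the final equivalence $\X\to BP$ had $|P|<|G|$, then $\nu_P$ would contain zero for $BG$, hence for $\X\simeq BP$. Both conclusions contradict Lemma \ref{sharp}.
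\end{proof}

\end{document}
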